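\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lem}[Th]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\partial}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title{Ranks of three matrices and link signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring homomorphism cannot raise the rank of a matrix. Applied to three
matrices, this remark reduces Viro's span inequalities, for links made of
transversal submanifolds of codimension two, to a calculation with constant
coefficients. Both families of inequalities come out at once, in a sharper
form, without tubular neighborhoods or twisted acyclicity. We also prove
the invariance of the link signatures without using additivity of the
signature.
\end{abstract}
\maketitle

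\section{Introduction}

The purpose of this note is to give a simpler proof of the main result of
Viro's paper \cite{Viro}. That result concerns a union $L\subset S^{2n+1}$
of transversal submanifolds of codimension two, spanned by a similar union
$F\subset D^{2n+2}$, and it has two parts. The twisted signature of the
complement of $F$ is an invariant of $L$ \cite[Theorems 2.1, 3.1]{Viro}.
Together with the nullities of $L$, it bounds the homology of $F$ from below
\cite[Theorems 4.3, 4.4]{Viro}. These bounds, the \emph{span inequalities},
generalize those of Murasugi \cite{Mura} and Tristram \cite{Trist}.

\subsection{Specialization of a matrix}\label{s:rank}
Let $R$ be a subring of $\C$ and $h$ a ring homomorphism from $R$ to a field.

\smallskip
\emph{For any matrix $T$ over $R$, the rank of $h(T)$ is at most the rank
of $T$ over $\C$.}
\smallskip

\noindent
Indeed, $h$ takes a vanishing minor to a vanishing minor. The same fact lies
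behind the Morse type inequalities in the appendix of \cite{Viro}. We apply
it to a different quantity.

\subsection{How the specialization works}
Let $X$ and $Y$ be the complements of $F$ and $L$. The absolute value of the
signature is at most the dimension $\rho$ of the cokernel of
$H_{n+1}(Y)\to H_{n+1}(X)$. When $\rho$ is expressed through ranks of
matrices, one rank enters with a plus sign, and this prevents a direct
comparison of twisted and constant coefficients. But the same rank enters
every nullity with a minus sign. Hence \emph{the sum of $\rho$ and a nullity
is a constant minus three ranks}, and it can only grow when the twisting is
removed.

This one count replaces the twisted part of the proof in \cite{Viro}. There
one builds an exterior with corners, discards part of its boundary by
acyclicity, truncates the twisted homology sequence in two ways, and
estimates four alternating sums. Here acyclicity serves only to show that
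the signature is independent of $F$ and that the two kinds of nullity agree.
The independence is deduced straight from Poincar\'e duality. The two
theorems on twisted signatures quoted for it in \cite{Viro}, additivity and
vanishing on boundaries, are not needed.

\subsection{Two corrections}
Two boundary cases of the statements in \cite{Viro} have to be amended, and
we give counterexamples for both. First, if a coordinate of the parameter
$\zeta$ equals $1$, the signature may depend on $F$, as is known
(see \cite[Section 1.3]{CMP}, \cite[Section 4.4]{DFL}), and the two kinds of
nullity may differ. The span inequalities of \cite[Theorem 4.3]{Viro} are
proved below for these $\zeta$ too, with the signature computed from the
given $F$. Second, for the extreme value $r=n/2$ of their index, the right
hand sides must be increased by $1$. In all other cases we prove the
statements as printed. The slice inequalities of \cite[Section 5]{Viro} are
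a separate result and are not treated here.

\subsection{Organization of the paper}
Section \ref{s:sign} deals with the signatures and Section \ref{s:span} with
the span inequalities. The textbook facts on twisted homology that we use
are stated in the Appendix.

\section{Link signatures}\label{s:sign}

\subsection{Colored links}
By a \emph{configuration} in a compact oriented smooth manifold $M$ we mean
a union $W=W_1\cup\dots\cup W_m$ of compact oriented smooth submanifolds of
codimension two with $\p W_i=W_i\cap\p M$, such that each subfamily is
transversal and its intersection is transversal to $\p M$. A \emph{colored
link} is a configuration in a sphere of dimension at least $3$. Every colored
link is \emph{spanned} by a configuration in the ball, that is, it is the
boundary of one, color by color. To see this, take a Seifert hypersurface for
each color \cite[Chapter VIII]{Kirby}, push it into the ball, and put the
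results in general position.

Let $\zeta=(\zeta_1,\dots,\zeta_m)\in(S^1)^m$. If $M$ is a ball or a sphere,
$\C_\zeta$ denotes the local system on $M\sm W$ with fiber $\C$ and with
monodromy $\prod_i\zeta_i^{\operatorname{lk}(\gamma,W_i)}$ along a loop
$\gamma$.

Throughout, $n\ge1$, $D=D^{2n+2}$ and $S=\p D$. A colored link $L\subset S$
is spanned by $F\subset D$, and
$$X=D\sm F,\qquad Y=\p X=S\sm L.$$
Let $\sigma_\zeta(F)$ be the signature of the intersection form on
$H_{n+1}(X;\C_\zeta)$. The exterior used in \cite{Viro} is a deformation
retract of $X$ of the same dimension, so it carries the same form.

\subsection{Independence of the spanning configuration}
We use twisted acyclicity in the following local form, familiar for divisors
with normal crossings (cf.\ \cite{EV}).

\begin{lem}\label{l:clean}
Let $W$ be a configuration in $M$, and $\xi$ a local system on $M\sm W$ with
fiber $\C$ and non-trivial monodromy along every meridian. Then the map
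$H^*_c(M\sm W;\xi)\to H^*(M\sm W;\xi)$ is an isomorphism.
\end{lem}

\begin{proof}
A circle with monodromy $t\ne1$ has the acyclic cochain complex
$\C\xrightarrow{t-1}\C$. Each point of $W$ has arbitrarily small
neighborhoods $O$ such that $O\sm W$ is homotopy equivalent to a product of
one or more meridians, so $H^*(O\sm W;\xi)=0$ by the K\"unneth formula. Thus,
for the inclusion $j\colon M\sm W\to M$, the sheaf $j_*\xi$ is the extension
by zero $j_!\xi$, and the higher direct images vanish. Since $M$ is compact,
$H^*(M\sm W;\xi)=H^*(M;j_!\xi)=H^*_c(M\sm W;\xi)$.
\end{proof}

\begin{Th}\label{t:inv}
If $\zeta_i\ne1$ for all $i$, then $\sigma_\zeta(F)$ depends only on $L$ and
$\zeta$.
\end{Th}

We then denote it by $\sigma_\zeta(L)$. The cobordism in the proof is Viro's.
We apply to it a relative version of Thom's argument on the signature of a
boundary.

\begin{proof}
Let $F'$ also span $L$. After rounding corners and reversing the orientation
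of one end, $F\times0\cup L\times I\cup F'\times1$ is a colored link in the
sphere $\p(D\times I)$. Span it by a configuration $W$ and put
$Z=(D\times I)\sm W$. Then $\p Z=A\cup B$, where $A=X\sqcup X'$ with
$X'=D\sm F'$, and $B=Y\times I$. The system $\C_\zeta$ on $Z$ restricts to
those on $X$ and $X'$, and we use it as coefficients.

The intersection form on $V=H_{n+1}(A)$ has signature
$\pm(\sigma_\zeta(F)-\sigma_\zeta(F'))$. Its radical contains the image $E$
of $H_{n+1}(Y\times0)$. Put
$$K=\ker\bigl(V\to H_{n+1}(Z)\bigr)=\p H_{n+2}(Z,A).$$
Lemma \ref{l:clean} for $Z$ and for $B$, with the five lemma, gives
$H^*_c(Z,B)=H^*(Z,B)$. So the intersection pairing
$H_{n+2}(Z,A)\times H_{n+1}(Z,B)\to\C$ is non-singular.

Since $\p z\circ a=\pm z\circ a$, a class $a\in V$ is orthogonal to $K$
exactly when it vanishes in $H_{n+1}(Z,B)$. This means that $a$ is homologous
in $Z$ to a class of $B$, or equivalently of $Y\times0$. Therefore
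$$K^\perp=K+E.$$
In the quotient of $V$ by its radical, the image of $K$ is thus its own
orthogonal complement. Hence the signature of $V$ is zero.
\end{proof}

\subsection{Coordinates equal to 1}
Theorem \ref{t:inv} gives an invariant at every point of the torus if one
first erases the colors with $\zeta_i=1$. Without erasing them, independence
fails.

Let $D$ be a large ball in $\C^2$, let $F_1$ and $F_2$ be cut out by $xy=1$
and $x=0$, and let $\zeta=(-1,1)$. The map $(x,y)\mapsto(xy-1,x)$ identifies
the complement of the two curves in $\C^2$ with $(\C^\times)^2$. So $X$
lies in a twisted acyclic $4$-manifold, and $\sigma_\zeta(F)=0$.

Now push a finger of $F_2$ through $F_1$, obtaining a disk $F_2'$. Put
$X_1=D\sm F_1$ and $X'=X_1\sm F_2'$. The surface $F_2'\sm F_1$ is connected
and has non-trivial monodromy, so the Thom isomorphism gives
$$H_2(X_1,X';\C_\zeta)=H_0(F_2'\sm F_1;\C_\zeta)=0.$$
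Hence $H_2(X';\C_\zeta)$ maps onto $H_2(X_1;\C_\zeta)$, preserving the form,
and $\sigma_\zeta(F_1\cup F_2')=\sigma_{-1}(F_1)$. By
\cite[Proposition 1.1]{CNT}, the latter is the classical signature of the
Hopf link $\p F_1$, which is $\pm1$.

\section{Span inequalities}\label{s:span}

\subsection{History}
The inequalities of Murasugi \cite{Mura} and Tristram \cite{Trist} were
carried over to colored links in $S^3$ by Florens \cite{Flor} and by Cimasoni
and Florens \cite{CF}. Viro \cite{Viro} proved the version considered here.
Later, Conway, Nagel and Toffoli \cite{CNT} treated locally flat surfaces in
dimension four, with a two-sided estimate of the nullity. Borodzik, N\'emethi
and Ranicki \cite{BNR} obtained a related inequality for one color in higher
dimensions by means of Seifert forms.

\subsection{Two kinds of coefficients}
Let $R=\Z[\zeta_1^{\pm1},\dots,\zeta_m^{\pm1}]\subset\C$. Then
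$$R/(\zeta_1-1,\dots,\zeta_m-1)=\Z/d\Z,$$
where $d\ge0$ is the greatest common divisor of the values at $(1,\dots,1)$
of the integer Laurent polynomials vanishing at $\zeta$. As in \cite{Viro},
assume that $d\ne1$. Let $P=\Q$ if $d=0$, and otherwise let $P=\Z/p\Z$ for a
prime $p$ dividing $d$. There is then a ring homomorphism $h\colon R\to P$
with $h(\zeta_i)=1$ for all $i$. Coordinates $\zeta_i=1$ are allowed.

Let $G$ be either $\C_\zeta$ or the constant system $P$. For $r\ge0$ put
\begin{gather*}
\rho(G)=\dim\operatorname{coker}\bigl(H_{n+1}(Y;G)\to H_{n+1}(X;G)\bigr),\\
\nu_r^-(G)=\sum_{s=0}^{2r}(-1)^s\dim H_{n-s}(Y;G),\qquad
\nu_r^+(G)=\sum_{s=0}^{2r}(-1)^s\dim H_{n+1+s}(Y;G).
\end{gather*}
The numbers $\nu_r^\pm(G)$ are invariants of $L$. Finally, put
$$\beta_k=\rk\bigl(H_k(F;P)\to H_k(F,L;P)\bigr).$$

\subsection{Three ranks}
The expression for $\rho$ in the next proof is a count of the kind used for
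persistent Betti numbers (cf.\ \cite{ELZ}).

\begin{lem}\label{l:three}
$\rho(\C_\zeta)+\nu_r^\pm(\C_\zeta)\le\rho(P)+\nu_r^\pm(P)$.
\end{lem}

\begin{proof}
Replace $(X,Y)$ by a homotopy equivalent finite cw-pair and take cellular
chains with coefficients in $G$. Let $x_k$ and $y_k$ be the ranks of $\p$ on
$C_k(X)$ and $C_k(Y)$. Write ``const'' for a number that depends on the
numbers of cells but not on $G$.

Inside $C_{n+1}(X)$ consider the space $N$ of cycles and the space
$$U=\p C_{n+2}(X)+C_{n+1}(Y).$$
A cycle is homologous to a cycle of $Y$ exactly when it lies in $U$. The
restriction of $\p$ to $U$ has kernel $N\cap U$ and image $\p C_{n+1}(Y)$.
Hence
$$\rho(G)=\dim N-\dim(N\cap U)=\mathrm{const}-x_{n+1}-\dim U+y_{n+1}.$$
Since $\dim H_k(Y;G)=\mathrm{const}-y_k-y_{k+1}$, the alternating sums
telescope:
$$\nu_r^\pm(G)=\mathrm{const}-y_{n+1}-y_l,$$
where $l=n-2r$ for $\nu^-_r$ and $l=n+2r+2$ for $\nu^+_r$. Adding, we get
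$$\rho(G)+\nu_r^\pm(G)=\mathrm{const}-x_{n+1}-\dim U-y_l.$$

For $G=\C_\zeta$, the three subtracted numbers are ranks of matrices over
$R$. In the case of $\dim U$, the columns are the boundaries of the
$(n+2)$-cells of $X$, followed by the $(n+1)$-cells of $Y$. For $G=P$, they
are the ranks of the images of these matrices under $h$. It remains to apply
Section \ref{s:rank}.
\end{proof}

\begin{Th}\label{t:main}
For every $r\ge0$ and either sign,
$$|\sigma_\zeta(F)|+\nu_r^\pm(\C_\zeta)\le\beta_n+\nu_r^\pm(P).$$
\end{Th}

\begin{proof}
Classes coming from $Y$ lie in the radical of the intersection form, so
$|\sigma_\zeta(F)|\le\rho(\C_\zeta)$. By Lemma \ref{l:three} it suffices to
show that $\rho(P)=\beta_n$.

With coefficients in $P$, the number $\rho(P)$ is the rank of
$H_{n+1}(X)\to H_{n+1}(X,Y)$. Duality identifies this map with
$H^{n+1}(D,F\cup S)\to H^{n+1}(D,F)$, and hence, as $D$ is contractible, with
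$H^n(F\cup S)\to H^n(F)$. Since $H^n(S)=0$, the space
$H^n(F,L)=H^n(F\cup S,S)$ maps onto $H^n(F\cup S)$. So $\rho(P)$ is the rank
of $H^n(F,L)\to H^n(F)$, which is $\beta_n$.
\end{proof}

\subsection{General span inequalities}
To obtain the inequalities of \cite[Theorem 4.3]{Viro}, we rewrite the right
hand side of Theorem \ref{t:main} and add a non-negative term. Denote by
$b_k$ the Betti numbers over $P$.

\begin{Th}\label{t:viro}
Let $0\le2r\le n$. Put $\varepsilon=0$ if $2r<n$ and $\varepsilon=1$ if
$2r=n$. Then
\begin{align}
|\sigma_\zeta(F)|+\nu_r^-(\C_\zeta)&\le
\sum_{s=0}^{2r}(-1)^s\bigl(b_{n+1+s}(F,L)+b_{n+s}(F)\bigr)+\varepsilon,
\label{e:A}\\
|\sigma_\zeta(F)|+\nu_r^+(\C_\zeta)&\le
\sum_{s=0}^{2r}(-1)^s\bigl(b_{n-s}(F,L)+b_{n-1-s}(F)\bigr)+\varepsilon.
\label{e:B}
\end{align}
Moreover, one may subtract $\beta_{n+2r+1}$ from the right hand side of
\eqref{e:A}, and $\beta_{n-2r-1}$ from that of \eqref{e:B}.
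\end{Th}

\begin{proof}
The homology sequence of $(F,L)$ gives, for every integer $k$,
$$b_{k+1}(F,L)+b_k(F)=b_k(L)+\beta_k+\beta_{k+1}.$$
So the sums in \eqref{e:A} and \eqref{e:B} are equal, respectively, to
$$\beta_n+\beta_{n+2r+1}+\sum_{s=0}^{2r}(-1)^sb_{n+s}(L),\qquad
\beta_n+\beta_{n-2r-1}+\sum_{s=0}^{2r}(-1)^sb_{n-1-s}(L).$$
By Alexander duality in $S$, we have $b_k(Y)=b_{2n-k}(L)$ for $0<k<2n$, while
$$b_0(Y)=b_{2n}(L)+1,\qquad b_{2n}(Y)\le b_0(L),\qquad
b_{2n}(Y)-b_{2n+1}(Y)=b_0(L)-1.$$
Therefore
$$\nu_r^-(P)=\sum_{s=0}^{2r}(-1)^sb_{n+s}(L)+\varepsilon,\qquad
\nu_r^+(P)\le\sum_{s=0}^{2r}(-1)^sb_{n-1-s}(L)+\varepsilon,$$
and Theorem \ref{t:main} gives all the assertions.
\end{proof}

The term $\varepsilon$ is absent from \cite{Viro}, but it is needed. Take the
standard disk $F=D^4\subset D^6$ with $\zeta=-1$ and $r=1$. Then $X$ and $Y$
are homotopy equivalent to a circle, so both left hand sides are $0$, while
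both sums equal $-1$.

The terms that may be subtracted can be positive. For $n=2$, $r=0$ and
$F=D^4\#(S^1\times S^3)$, they lower both bounds from $1$ to $0$.

\subsection{Nullities}
Suppose that $\zeta_i\ne1$ for all $i$. By Lemma \ref{l:clean} and duality,
$H_{n-s}(Y;\C_\zeta)$ and $H_{n+1+s}(Y;\C_\zeta)$ have the same dimension.
Thus $\nu_r^-(\C_\zeta)=\nu_r^+(\C_\zeta)$. This number is Viro's $r$th
nullity $n^r_\zeta(L)$. The left hand sides of \eqref{e:A} and \eqref{e:B}
both become $|\sigma_\zeta(L)|+n^r_\zeta(L)$, which gives
\cite[Theorem 4.4]{Viro}.

The assumption on $\zeta$ cannot be dropped here. Let $F$ be cut out by two
coordinate hyperplanes in $\C^3$, and let $\zeta=(1,1)$ and $r=0$. Then $Y$
is homotopy equivalent to a $2$-torus, so $\nu_0^-(\C_\zeta)=1$, whereas
$\nu_0^+(\C_\zeta)$ and the right hand side of \eqref{e:B} vanish.

\subsection{In the classical dimension}
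Let $n=m=1$ and $\zeta\ne1$, and let $F$ be a connected surface of genus $g$
with $c\ge1$ boundary circles. Then $\beta_1=2g$ and $\nu_0^+(P)=c-1$.
Theorem \ref{t:main} becomes the Murasugi--Tristram inequality
$$|\sigma_\zeta(L)|+n^0_\zeta(L)\le2g+c-1.$$

\appendix
\section{Twisted homology}

\subsection{Cellular chains}
The pair $(X,Y)$ is homotopy equivalent to a finite cw-pair: triangulate $D$
with $F$ as a full subcomplex, and retract $X$ onto the union of the
simplices that miss $F$. The system $\C_\zeta$ comes from a local system with
fiber $R$. Its cellular chains form free $R$-modules with one generator per
cell, and the cells of $Y$ span a subcomplex. Extension of scalars to $\C$
gives the chains with coefficients in $\C_\zeta$. Extension along $h$ makes
the monodromy trivial and gives the ordinary chains over $P$.

\subsection{Duality}
Let $Z$ be an oriented $q$-manifold, possibly non-compact. Suppose that
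$\p Z$ is the union of closed subsets $A$ and $B$, possibly empty, which are
$(q-1)$-manifolds with $A\cap B=\p A=\p B$. For any local system $\xi$ there
are Poincar\'e--Lefschetz isomorphisms
$$H_k(Z,A;\xi)\cong H_c^{q-k}(Z,B;\xi),$$
compatible up to sign with the exact sequences of pairs and triples
(see \cite[Chapter V]{Bredon}). For constant coefficients we also use the
identifications $H^*_c(X)=H^*(D,F)$ and $H^*_c(X,Y)=H^*(D,F\cup S)$.

\subsection{Intersection forms}
Let $\xi$ be unitary and all homology finite-dimensional. Then
$H^{q-k}(Z,B;\xi)$ is the conjugate dual of $H_{q-k}(Z,B;\xi)$. So duality,
followed by the map $H^*_c(Z,B;\xi)\to H^*(Z,B;\xi)$, defines the
sesquilinear intersection pairing
$$\circ\colon H_k(Z,A;\xi)\times H_{q-k}(Z,B;\xi)\to\C.$$
It is non-singular whenever that map is an isomorphism. For
$z\in H_k(Z,A;\xi)$ and $a\in H_{q-k}(A;\xi)$ one has
$\p z\circ a=\pm z\circ a$, where the first product is taken in $A$ and the
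second in $Z$.

If $q=2k$, the intersection form on $H_k(Z;\xi)$ is obtained by mapping the
first argument to $H_k(Z,\p Z;\xi)$. Consequently, classes coming from $\p Z$
lie in its radical. The form is Hermitian for even $k$ and skew-Hermitian for
odd $k$. In the second case its signature is defined after multiplication by
$\sqrt{-1}$.

\end{document}
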